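\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\D}{\mathbf{D}_0}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\wh}{\widehat}

\title{\bf A short proof of the integrability criterion\\ for nilpotent singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Algaba, Garc\'{\i}a and Gin\'e
that characterizes the analytically integrable generic nilpotent singularities
in the plane. The orbital equivalence is built from the first integral by two
explicit changes of variables, and it is convergent.
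\end{abstract}

\section{Introduction and statement of the main result}

Consider a real analytic differential system
\[
\dot x=P(x,y),\qquad \dot y=Q(x,y),
\]
with a singular point at the origin, and write $\F=(P,Q)^T$. The system is
\emph{analytically integrable} if $\nabla I\cdot\F=0$ for some non-constant
analytic germ $I$. When the linear part is a rotation or a resonant saddle,
this classically amounts to orbital linearizability. Here $\F$ will be
\emph{nilpotent}, meaning that $D\F(\zero)$ is nilpotent and not zero. Algaba,
Garc\'{\i}a and Gin\'e \cite{AGG} showed that, generically, the classical
criterion survives once the linear part is replaced by the lowest
quasi-homogeneous term. The purpose of this note is to give a short proof of
their theorem.

\smallskip

Some notation is needed to state it. Fix a type $(t_1,t_2)$ of positive
integers. The monomial $x^iy^j$ has \emph{degree} $it_1+jt_2$, and a polynomial
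is quasi-homogeneous if all its monomials have the same degree. A vector field
is quasi-homogeneous of degree $j$ if its components are quasi-homogeneous of
degrees $j+t_1$ and $j+t_2$. Thus $\F=\F_r+\F_{r+1}+\cdots$, and we call
$\F_r\neq\zero$ the \emph{leading term} of $\F$. Likewise, the leading term
$\wh f$ of a series $f\ne0$ is its non-zero component of lowest degree. The
leading term of a product is the product of the leading terms. We put
$\X_f=(-f_y,f_x)^T$ and $\D=(t_1x,t_2y)^T$. With $\wedge$ the determinant,
Euler's identity for a quasi-homogeneous $f$ of degree $j$ reads
\begin{equation}\label{euler}
\D\wedge\X_f=\nabla f\cdot\D=jf.
\end{equation}
Finally, $\F$ is analytically (formally) \emph{orbitally equivalent} to $\G$ if
$\Phi_*\F=u\,\G$ for an analytic (formal) change of variables $\Phi$ fixing the
origin and an analytic (formal) function $u$ with $u(\zero)\neq0$.

\begin{theorem}\label{main}
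Let $\F=\F_r+\cdots$ be an analytic nilpotent vector field. Assume that $\F_r$
has an isolated singular point at the origin and a polynomial first integral.
The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $\F$ is analytically integrable.
\item[\rm(b)] $\F$ is analytically orbitally equivalent to $\F_r$.
\item[\rm(c)] $\F$ is formally orbitally equivalent to $\F_r$.
\end{itemize}
\end{theorem}

The main theorem of \cite{AGG} is (a)$\Leftrightarrow$(c); the convergence of
the equivalence is not considered there. For completeness we also prove the
second result of \cite{AGG}, which is deduced there from the first by means of
\cite{Like}. The bracket is $[\F,\G]=D\F\,\G-D\G\,\F$.

\begin{theorem}\label{main2}
Under the hypotheses of Theorem \ref{main}, $\F$ is analytically integrable if
and only if $[\F,\G]=\mu\F$ for some formal vector field $\G$ with leading term
$\D$ and some formal series $\mu$ with $\mu(\zero)=r$. In that case $\G$ and
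$\mu$ can be chosen analytic.
\end{theorem}

The work in \cite{AGG} lies in (a)$\Rightarrow$(c). That proof classifies the
integrable leading terms and refers the Hamiltonian ones to \cite{AGaG}. For
the others it constructs the invariant curves degree by degree, computes a
formal orbital normal form, and shows that each term of this normal form
obstructs integrability. We normalize the first integral $I$ instead of the
vector field. A reduced equation $V$ of the curve $I=0$ satisfies
$V\X_I=I\F$. The leading terms of this identity show that $V$ becomes
quasi-homogeneous, up to a unit, on completing a square. Then so does $I$, and
a weighted scaling removes the unit. No classification, homological equation or
induction on the degree is needed, and the Hamiltonian and non-Hamiltonian
cases are treated together.

\smallskip

The ingredients, taken one at a time, are known. The identity $V\X_I=I\F$ is
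the usual logarithmic expression of a foliation with a first integral, see
\cite{CM}. Lemma \ref{nec} is close to the fact that a generalized curve has
the Newton polygon of its separatrices \cite{R}. The two changes of variables
are the splitting lemma and the standard way of absorbing a unit into a
quasi-homogeneous function, see \cite[Chapter I, \S2]{GLS}. The closest works
that we know are the following. First integrals are expressed through
invariant curves in \cite{AGG,AGR1}. Inverse integrating factors, of which $V$
is one, are used in \cite{AGG2} to characterize nilpotent integrability, and in
\cite{AGR2}, together with a normal form for scalar functions, to characterize
orbital equivalence to the leading term. For a non-dicritical foliation with a
single irreducible separatrix, a statement close to Lemma \ref{curve} is
\cite[Lemma 4.12]{CS}.

\begin{remark}
We use three textbook facts on the ring $\calo=\C\{x,y\}$ of convergent series
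\cite[Chapter I]{GLS}. They are unique factorization, the Weierstrass
preparation theorem, and the parametrization of branches: for each irreducible
$f\in\calo$ there is a holomorphic germ $\gamma:(\C,0)\to(\C^2,\zero)$ such
that $q\circ\gamma=0$ if and only if $f$ divides $q$. Divisibility always
refers to $\calo$.

Nothing else is needed for (a)$\Leftrightarrow$(b)$\Rightarrow$(c). To return
from formal data to an analytic first integral we use, as \cite{AGG} does, the
theorem of Mattei and Moussu \cite{MM}: \emph{a holomorphic planar vector field
with coprime components and a non-constant formal first integral has a
non-constant holomorphic first integral.} If the field is real, the real or the
imaginary parts of the Taylor coefficients of the latter give a real first
integral. All our proofs apply to complex $\F$ on deleting the word ``real''.
\end{remark}

\section{The nilpotent singularity}

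In this section and the next, $\F=\F_r+\cdots$ is analytic and nilpotent, and
the origin is an isolated singular point of $\F_r$. Exchanging the variables if
necessary, we assume $t_1\le t_2$. We first check that the linear part of $\F$
belongs to $\F_r$.

\begin{lemma}\label{lead}
We have $r=t_2-t_1$ and $\F_r=(\wh P,\wh Q)^T$, where $\wh P=\lambda y+p(x)$
and $\lambda\neq0$. Moreover $\wh P,\wh Q$ are coprime, and so are $P,Q$.
\end{lemma}

\begin{proof}
If $t_1=t_2$, then $\F_r$ is the linear part, which has a line of zeros. Hence
$t_1<t_2$. Since $\F_r(0,y)\not\equiv\zero$, the field $\F_r$ contains a
monomial $(y^j,0)^T$ or $(0,y^j)^T$ with $j\geq1$. These have degrees
$jt_2-t_1$ and $(j-1)t_2$, so $r\ge0$. Therefore $\F$ does not contain
$(0,x)^T$, whose degree is negative. The linear part is thus triangular and
nilpotent, so it equals $(\lambda y,0)^T$ with $\lambda\neq0$. This excludes
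$(0,y)^T$ and gives $r\le t_2-t_1$, which leaves only $(y,0)^T$ among the
monomials above. So $r=t_2-t_1$ and the first component of $\F_r$ is
$\lambda y+p(x)$.

This component is irreducible. It does not divide the second one, for otherwise
$\F_r$ would vanish on the real curve $y=-p(x)/\lambda$. Hence the two
components are non-zero and coprime. Finally, the leading term of a common
factor of $P$ and $Q$ divides $\wh P$ and $\wh Q$, so that factor is a unit.
\end{proof}

\subsection{The invariant curve of a first integral}

Until the end of Section \ref{secnf}, $I$ is a real analytic first integral of
$\F$ with $I(\zero)=0$, and $M>0$ is the degree of $\wh I$.

\begin{lemma}\label{curve}
There is a real analytic germ $V$, divisible by every irreducible factor of
$I$, such that
\begin{equation}\label{key}
V\,\X_I=I\,\F.
\end{equation}
\end{lemma}

\begin{proof}
Since $PI_x+QI_y=0$ and $P,Q$ are coprime, we have $\X_I=g\F$, where $g\neq0$
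is real and is a greatest common divisor of $I_x$ and $I_y$. Let $f\in\calo$ be
irreducible, and write $I=f^mJ$ with $f\nmid J$.

If $m=0$, then $f\nmid g$. Otherwise $\nabla I$ would vanish along the
parametrization $\gamma$ of $f$, so that $I\circ\gamma=I(\zero)=0$ and
$f\mid I$.

If $m\ge1$, then $\nabla I=f^{m-1}(mJ\nabla f+f\nabla J)$. One of $f_x,f_y$
vanishes to lower order than $f$, and so is not a multiple of $f$. Hence $f$
has exponent exactly $m-1$ in $g$.

Consequently $V=I/g$ is analytic and is, up to a unit, the product of the
distinct irreducible factors of $I$. It satisfies (\ref{key}).
\end{proof}

\subsection{A necessary condition of integrability}

Taking leading terms in (\ref{key}) gives
\begin{equation}\label{keyhat}
\wh V\,\X_{\wh I}=\wh I\,\F_r.
\end{equation}
In particular $\wh I$ is a first integral of $\F_r$. The same identity
determines $\wh V$.

\begin{lemma}\label{nec}
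We have $\wh V=c\,(z^2-bx^k)$, where $b,c$ are non-zero real numbers,
$kt_1=2t_2$, and $z=y+a(x)$ is a real quasi-homogeneous polynomial of degree
$t_2$.
\end{lemma}

\begin{proof}
Apply $\D\wedge{}$ to (\ref{keyhat}), use (\ref{euler}) and cancel $\wh I$.
This gives
\[
M\wh V=\D\wedge\F_r=t_1x\wh Q-t_2y\wh P.
\]
By Lemma \ref{lead}, $\wh V$ has degree $2t_2$ and contains $y^2$ with
coefficient $c=-t_2\lambda/M\ne0$. Completing the square, either $\wh V$ has
the stated form or $\wh V=cz^2$. In the second case let $m\geq 0$ be the
exponent of $z$ in $\wh I$. Then $z^{m+1}$ divides the left-hand side of
(\ref{keyhat}), so $z$ divides both components of $\F_r$. This contradicts
Lemma \ref{lead}.
\end{proof}

\section{Normal form of the first integral}\label{secnf}

We call a real analytic map $\Phi$ \emph{near-identity} if its two components
have leading terms $x$ and $y$. Its linear part is then triangular with ones on
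the diagonal, so $\Phi$ is a change of variables. Substitution shows that
$f\mapsto f\circ\Phi$ and $\G\mapsto\Phi_*\G$ preserve leading terms. In
particular, the near-identity maps form a group.

\begin{proposition}\label{nf}
There is a near-identity map $\Phi$ such that $I=\wh I\circ\Phi$.
\end{proposition}

\begin{proof}
By Lemma \ref{nec}, $V(0,y)=cy^2+O(y^3)$. Weierstrass preparation and
completion of the square give
\[
V=v(x,y)\,\big((y+A(x))^2-B(x)\big),\qquad v(\zero)=c,
\]
with $v,A,B$ real analytic. The second factor has leading term
$(y+a(x))^2-bx^k$. Hence $A-a$ has only terms of degree greater than $t_2$, and
$B=bx^kw(x)$ with $w(0)=1$. So the map
\[
\Psi=(\xi,\eta),\qquad \xi=x\,w(x)^{1/k},\qquad \eta=y+A(x)-a(\xi),
\]
is near-identity. Since $\eta+a(\xi)=y+A$ and $b\xi^k=B$, we have
$V=(v/c)\,\wh V\circ\Psi$.

By Lemma \ref{curve}, every irreducible factor of $I\circ\Psi^{-1}$ therefore
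divides $z^2-bx^k$. This polynomial is irreducible if $k$ is odd, and its
factors are $z\pm\sqrt b\,x^{k/2}$ if $k$ is even. In both cases the
irreducible factors are quasi-homogeneous. Thus $I\circ\Psi^{-1}$ is a
quasi-homogeneous polynomial times a unit $U$ with $U(\zero)=1$. Comparing
leading terms identifies the polynomial:
\[
I\circ\Psi^{-1}=U\,\wh I.
\]
In particular $U$ is real. The map
\[
\Theta=\big(U^{t_1/M}x,\;U^{t_2/M}y\big)
\]
is near-identity, and $\wh I\circ\Theta=U\wh I$ because $\wh I$ is
quasi-homogeneous of degree $M$. Take $\Phi=\Theta\circ\Psi$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). Let $I$ be a first integral with $I(\zero)=0$, and take
$\Phi$ from Proposition \ref{nf}. The fields $\Phi_*\F$ and $\F_r$ have the
common first integral $\wh I$, so $\Phi_*\F\wedge\F_r=0$. Since the components
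of $\F_r$ are coprime, $\Phi_*\F=u\F_r$ with $u$ real analytic. The leading
term of $\Phi_*\F$ is $\F_r$, so $u(\zero)=1$.

(b)$\Rightarrow$(c) is immediate. For the converse implications, let
$\Phi_*\F=u\F_r$ and let $H$ be a polynomial first integral of $\F_r$. Then
$H\circ\Phi$ is a first integral of $\F$. Under (b) it is analytic. Under (c)
it is formal, and (a) follows from the theorem of Mattei and Moussu.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\F$ is analytically integrable. We have just found a
near-identity $\Phi$ with $\Phi_*\F=u\F_r$. By (\ref{euler}),
\[
[u\F_r,\D]=\Big(r+\frac{\nabla u\cdot\D}{u}\Big)\,u\F_r .
\]
Transporting this identity by $\Phi^{-1}$ gives the required analytic $\G$ and
$\mu$.

Conversely, let $\G$ and $\mu$ be given, and write $L_{\G}f=\nabla f\cdot\G$.
The field $\F_r$ has a quasi-homogeneous first integral $H$ of some degree
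$M>0$, namely any non-constant component of a polynomial one. Up to terms of
higher degree, $L_{\G}-M$ multiplies a quasi-homogeneous polynomial of degree
$j$ by $j-M$. So the equation $L_{\G}I=MI$ can be solved degree by degree with
a formal series $I$ whose leading term is $H$. Put $W=L_{\F}I$. From
$L_{\G}L_{\F}-L_{\F}L_{\G}=\mu L_{\F}$ we get $L_{\G}W=(M+\mu)W$. If $W\ne0$,
this forces $\wh W$ to have degree $M+r$. But the component of $W$ of that
degree is $\nabla H\cdot\F_r=0$. Hence $W=0$, and the theorem of Mattei and
Moussu applies.
\end{proof}

\section{Example}

The integrable systems in the family studied in \cite[Section 5]{AGG} are
\[
\dot x=y-\tfrac13x^2,\qquad \dot y=2x^3-\tfrac23xy+s\,(y^2-x^4),
\qquad s\in\mathbb{R},
\]
and the first integral given there is $I=(y-x^2)(y+x^2)^2e^{-3sx}$. For the
type $(1,2)$ we have $r=1$, $M=6$ and $V=-\frac13(y^2-x^4)$. Thus $\Psi$ is the
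identity and $U=e^{-3sx}$, and Proposition \ref{nf} gives the variables
$X=xe^{-sx/2}$, $Y=ye^{-sx}$. Differentiating, we find
\[
\dot X=u\,\big(Y-\tfrac13X^2\big),\qquad
\dot Y=u\,\big(2X^3-\tfrac23XY\big),\qquad
u=\big(1-\tfrac12sx\big)e^{sx/2},
\]
which is the orbital equivalence with $\F_1$ in closed form.

\end{document}
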